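# A maximum-principle proof of the Gonchar–Rakhmanov–Suetin theorem on Chebyshev–Padé approximants

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the nonlinear and linear diagonal Chebyshev–Padé approximants of a real algebraic function converge in capacity at the rate announced by Gonchar, Rakhmanov and Suetin in 2010. One argument covers both schemes. The maximum principle bounds the denominator and the remainder from above, and Hopf's boundary lemma, applied at one point, shows that both bounds are sharp. We use neither Stahl's theorem nor the Gonchar–Rakhmanov theorem. All the required properties of the extremal compact set, including its existence, are proved here.

## 1. Introduction

### The theorem

Let $E=[-1,1]$, and let $f$ be a non-rational algebraic function, holomorphic and real on $E$. This includes the class $\mathscr F(E)$ of [1]. Write $c_k(\cdot)$ for Fourier–Chebyshev coefficients. We consider $f_n=P_n/Q_n$, where $P_n$ and $Q_n\not\equiv0$ are real polynomials with $\deg P_n\le n-1$ and $\deg Q_n\le n$. There are two schemes, labelled by a parameter $\theta$.

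* **Nonlinear ($\theta=1$):** $f_n$ is holomorphic on $E$, and $c_k(f-f_n)=0$ for $k<2n$. As in [1], $n$ runs through the indices for which $f_n$ exists.
* **Linear ($\theta=3$):** $c_k(Q_nf-P_n)=0$ for $k<2n$. Any solution may be taken.

A compact set $K\subset\widehat{\mathbb C}\setminus E$ is *admissible* if $D_K=\widehat{\mathbb C}\setminus K$ is a domain, regular for the Dirichlet problem, to which $f$ extends meromorphically. (In [1], too, the energy is defined for regular domains.) For a probability measure $\mu$ on $E$, let $V^\mu$ and $I(\mu)$ be its logarithmic potential and energy. Let $G_K^\mu$ be its Green potential in $D_K$, extended by zero to $K$. Put
$$J(K)=\min_\mu\Big(\theta I(\mu)+\int G_K^\mu\,d\mu\Big).$$
Let $\lambda_K$ be the minimizer and $G_K=G_K^{\lambda_K}$. By classical equilibrium theory, $G_K$ is continuous and $\lambda_K$ is characterized by
$$\theta V^{\lambda_K}+G_K=\mathrm{const}=J(K)\quad\text{on }E. \tag{1}$$

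The compact set $F(\theta)$ of [1] is the unique maximizer of $J$. Being unique, it is *symmetric*, that is, invariant under complex conjugation. So the following statement contains the main theorem of [1], which is Theorem 3 there.

**Theorem 1.** *Let $\theta\in\{1,3\}$, and let $F$ be a symmetric admissible set that maximizes $J$. Then*
$$|f-f_n|^{1/2n}\longrightarrow e^{-G_F}<1$$
*in capacity on compact subsets of $\widehat{\mathbb C}\setminus(E\cup F)$.*

In [1] the existence of $F(\theta)$ is the subject of two separate theorems. We prove it in §6, under the same hypotheses, so that nothing rests on that announcement. Section 6 is not used in the proof of Theorem 1. Let $\rho(f)$ be the sum of the semiaxes of the largest ellipse with foci $\pm1$ inside which $f$ is holomorphic.

**Theorem 2.** *If $\theta=1$, or if $\theta=3$ and $\rho(f)>\sqrt2$, then $J$ has exactly one maximizer, and it is symmetric.*

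### Previous results

The nonlinear case was proved by Gonchar, Rakhmanov and Suetin [2], for a class that also contains non-algebraic functions. Their proof transfers the problem to classical Padé approximants and invokes Stahl's convergence theorem [3].

The linear case was deferred in [1] and [2] to a later paper, and I know of no published proof. Rakhmanov and Suetin [4] describe the convergence problem for linear approximants with general branch points as open. It is solved for Markov functions (see Theorem A in [1]) and for certain complex Cauchy transforms on a real interval [5]. A related Hermite–Padé problem is treated in [6] by the Gonchar–Rakhmanov method [7].

The closest method is Suetin's. In [8] he proves Stahl's theorem by the maximum principle when all branch points are of square-root type and the extremal set consists of disjoint arcs. In [9] he treats a Hermite–Padé problem with $\theta=3$ in which $F$ consists of real intervals. I take from these papers the idea of comparing upper bounds for the denominator and the remainder.

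### What is new

The main new step is Lemma 3. It works in a small disc about one point of $F$, and it treats smooth points, junctions and branch points of every order alike. No genericity assumption, global auxiliary Riemann surface or asymptotic theory of orthogonal polynomials is needed. In the nonlinear case, this lemma replaces the appeal to Stahl's theory. The linear case needs only one more, exponentially small, error term.

The auxiliary steps adapt known ideas. Lemma 1 is an interior variation in the manner of Schiffer; compare [10]. Lemma 2 is a form of the duality between equilibrium problems on $E$ and on $F$; compare [2], [6]. The splitting (7) is the Clenshaw–Lord device. Section 6 uses Hausdorff limits, following Perevoznikova and Rakhmanov, and radial projection, following Stahl; see [11] for that history.

## 2. Notation and standard facts

The map $z=(w+w^{-1})/2$ identifies $\widehat{\mathbb C}\setminus E$ with the disc $U=\{|w|<1\}$. We keep the same letters for sets and functions transferred to $U$. For admissible $K$, the set $U\setminus K$ is connected and $G_K$ is subharmonic in $U$.

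Let $\Sigma$ be the finite symmetric set over which the Riemann surface of $f$ is branched. Fix a polynomial $\chi(w)\not\equiv0$, with all zeros in $\overline U$, such that every branch of $\chi f$ is bounded over $U$. We write $\lesssim$ for inequality up to a constant factor independent of $n$.

We use the following textbook facts [12, Theorem 4.1.9], [13].

**(F1)** A sequence of subharmonic functions $u_n$ in a domain, locally uniformly bounded above, has a subsequence that converges either to a subharmonic $u$ in $L^1_{\rm loc}$ and almost everywhere, or to $u\equiv-\infty$ locally uniformly. Along it, $\limsup\max_C u_n\le\max_C u$ for every compact $C$.

**(F2)** If the limit is harmonic, the convergence also holds in capacity on compact sets. Indeed, locally $u_n=h_n-V^{\mu_n}$, where the harmonic functions $h_n$ converge uniformly, the masses $|\mu_n|$ tend to zero, and $\operatorname{cap}\{V^{\mu_n}>\varepsilon\}\le e^{-\varepsilon/|\mu_n|}$. Convergence in capacity is a local, conformally invariant notion. Near $z=\infty$ it is read in a local coordinate.

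**(F3)** (Hopf's lemma.) A negative subharmonic function in the half-disc $\{|\tau|<\delta,\ \operatorname{Im}\tau>0\}$ is at most $-c\operatorname{Im}\tau$ near $0$, for some $c>0$.

**(F4)** (Green's identity.) Put $\langle g,h\rangle=\frac1{2\pi}\int\nabla g\cdot\nabla h\,dA$ and $\|h\|^2=\langle h,h\rangle$. If $I(\mu)<\infty$, then $\|G_K^\mu\|^2=\int G_K^\mu\,d\mu$. Moreover, $\langle h,G_K^\mu\rangle=\int h\,d\mu$ for every continuous $h\in W^{1,2}(\widehat{\mathbb C})$ that vanishes on $K$.

In §§3–5 we write $G=G_F$ and $\lambda=\lambda_F$.

## 3. The function $G$

**Lemma 1.** *Let $F$ be symmetric and admissible. Suppose that $J(K)\le J(F)$ for all symmetric admissible $K$ contained in some neighbourhood of $F$. Then, for every $a\in F$:*

*(a) $G=|\operatorname{Im}\zeta^{k/2}|$ near $a$, for some integer $k\ge1$ and some conformal coordinate $\zeta$ with $\zeta(a)=0$. Also $k=2$ for all but finitely many $a$.*

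*(b) $f$ does not extend meromorphically from $D_F$ to a neighbourhood of $a$.*

Part (a) contains the $S$-property of [1].

*Proof.* Let $K$ be admissible, and let $h\in W^{1,2}$ be continuous, with $h=0$ on $K$ and $h=G$ on $E$. Expanding the squares and using (F4) and (1) gives
$$J(K)-J(F)=\|G\|^2-\|h\|^2+\|h-G_K\|^2+\theta I(\lambda_K-\lambda). \tag{2}$$
The last two terms are nonnegative.

(a) Let $\xi$ be a smooth vector field with compact support in $U\setminus\Sigma$ and with $\xi(\bar w)=\overline{\xi(w)}$. Let $\varphi_t$ be its flow. The symmetric set $\varphi_t(F)$ is admissible: the flow lifts to the Riemann surface of $f$, and diffeomorphisms preserve regularity by Wiener's criterion. By (2), $\|G\circ\varphi_t^{-1}\|^2\ge\|G\|^2$ for small $|t|$. Changing variables and differentiating at $t=0$ gives
$$\operatorname{Re}\int\psi\,\bar\partial\xi\,dA=0,\qquad \psi=(2\partial G)^2\in L^1(U).$$
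Since $G$ is symmetric, symmetrizing an arbitrary field does not change the left side. So the identity also holds for non-symmetric $\xi$. By Weyl's lemma, $\psi\not\equiv0$ is holomorphic in $U\setminus\Sigma$. Being integrable, it has at most simple poles.

Let $k-2\ge-1$ be the order of $\psi$ at $a$. Define $\zeta$ by $\zeta^{k/2}=\int_a^w\sqrt{-\psi}\,dw$. The rays $\operatorname{Im}\zeta^{k/2}=0$ cut a small $\zeta$-disc into $k$ sectors. Each is mapped onto an upper half-disc by a branch $x+iy=\pm\zeta^{k/2}$.

In this coordinate $(G_x-iG_y)^2=-1$ almost everywhere. Thus $G$ depends only on $y$, and $|G_y|=1$ almost everywhere. As a function of $y$, it is convex (by subharmonicity), is nonnegative, and tends to $G(a)=0$ as $y\to0$. Hence $G=y$.

(b) Otherwise, remove from $F$ small open discs about $a$ and $\bar a$. The remaining set $K$ is nonempty because $f$ is not rational, and regular by (a). So it is symmetric and admissible. Now (2) with $h=G$ gives $J(K)-J(F)\ge\|G-G_K\|^2>0$, a contradiction. ∎

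For a symmetric admissible $K$, write $\Delta G_K=2\pi(\nu_K-\lambda_K)$ on the $z$-sphere. Here $\nu_K$ is a symmetric probability measure on $\partial K$, the balayage of $\lambda_K$. Transfer it to $U$ and set
$$\ell(w)=\int\log|w-s|\,d\nu_K(s),\qquad L(w)=\int\log|1-w\bar s|\,d\nu_K(s).$$
The function $L$ is harmonic near $\overline U$, and by symmetry $\ell(1/w)=L(w)-\log|w|$.

**Lemma 2.** *In $U$ we have $G_K=c_K+\ell+\kappa L$, where $\kappa=\frac{\theta-1}{\theta+1}$ and $c_K=J(K)-\theta\log2$.*

*Proof.* The functions $G_K-V^{\lambda_K}$ and $\ell(w)+\ell(1/w)$ have the same Laplacian on the $z$-sphere. Hence
$$G_K-V^{\lambda_K}=\ell+L-\log|2w|+c \tag{3}$$
for a constant $c$. The function $Y=V^{\lambda_K}-\log|2w|$ is harmonic in $U$ and continuous in $\overline U$, with $Y(0)=0$. On the unit circle $\ell=L$, so (1) reads
$$(\theta+1)Y+2L=c_K-c.$$
By harmonicity this holds throughout $U$. At $w=0$ it gives $c=c_K$. Substituting $Y=-2L/(\theta+1)$ in (3) proves the lemma. ∎

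For $K=F$, put $\gamma=c_F+\ell$ and $H=\kappa L$. The function $\gamma$ is continuous in $\mathbb C$, harmonic off $F$, and equal to $\log|w|+O(1)$ at infinity. Since $\ell\le L$ in $U$,
$$\gamma=G-H,\qquad \gamma(w)\le\gamma(1/w)\qquad(w\in U). \tag{4}$$

## 4. The upper bounds are automatically sharp

**Lemma 3.** *Let $p_n,q_n$ be holomorphic in $U$. Suppose that, on each compact subset of $U$,*
$$|p_n|+|q_n|\lesssim e^{n(H+G)}, \tag{A}$$
$$|\chi\,(q_nf-p_n)|\lesssim e^{n(H-G)}\quad\text{off }F, \tag{B}$$
*and that*
$$\max_F\,(|p_n|+|q_n|)e^{-nH}\gtrsim1. \tag{C}$$
*Then, in capacity on compact subsets of $U\setminus F$,*
$$|q_n|^{1/n}\to e^{H+G},\qquad |q_nf-p_n|^{1/n}\to e^{H-G}. \tag{5}$$

*Proof.* For holomorphic $h$, write $[h]_n=\frac1n\log|h|-H$. This function is subharmonic. By (F1), every subsequence has a further subsequence along which
$$[q_n]_n\to v\le G\ \text{ in }U,\qquad [\chi(q_nf-p_n)]_n\to u\le-G\ \text{ in }U\setminus F.$$
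By (F2), it suffices to prove that $v=G$ and $u=-G$ in $U\setminus F$. By the maximum principle, it suffices to prove each equality on some nonempty open subset of this domain.

Let $a_n\in F$ be a point where the maximum in (C) is attained. We may assume $a_n\to a$.

*Step 1: two branches at $a$.* Take $\zeta$ and $k$ from Lemma 1. Put $\zeta=t^N$, where $N$ is a multiple of $4$ and of all ramification orders of $f$ over $a$. In a small $t$-disc, all branches of $f$ are meromorphic, and
$$G=|\operatorname{Im}t^{2m}|,\qquad m=Nk/4.$$
The zero set of $G$ cuts this disc into sectors of angle $\pi/(2m)$. From each sector $S$, the function $f$ extends to a meromorphic function $f_S$ in the whole disc.

If all the $f_S$ coincided, this one function would be invariant under $t\mapsto e^{2\pi i/N}t$. It would then be meromorphic in $\zeta$, contrary to Lemma 1(b). So there are adjacent sectors $S,T$ with $f_S\not\equiv f_T$.

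The functions $r_{n,S}=\chi(q_nf_S-p_n)$ and $r_{n,T}=\chi(q_nf_T-p_n)$ are holomorphic in the disc. Pass to limits $u_S,u_T$ of $[r_{n,S}]_n,[r_{n,T}]_n$. By (A) and (B),
$$u_S,u_T\le G\ \text{ in the disc},\qquad u_S\le-G\ \text{ in }S,\qquad u_T\le-G\ \text{ in }T. \tag{6}$$

*Step 2: one of $u_S(0),u_T(0)$ is zero.* Suppose both are negative. Choose a small circle $|t|=\delta$ on which $\chi$ and $f_S-f_T$ have no zeros or poles. By upper semicontinuity and (F1), on this circle
$$|r_{n,S}|+|r_{n,T}|\lesssim e^{n(H-\varepsilon)}$$
for some $\varepsilon>0$. Solving the two linear equations for $p_n,q_n$ gives the same bound for $|p_n|+|q_n|$. Since $\log(|p_n|+|q_n|)-nH$ is subharmonic, this bound holds inside the circle too. That contradicts (C) at $a_n$. We may therefore assume $u_S(0)=0$.

*Step 3: Hopf's lemma.* Let $W$ be the sector of angle $\pi/m$ formed by $S$, $T$ and their common side. Let $\widetilde G=\pm\operatorname{Im}t^{2m}$ be the harmonic function equal to $G$ in $S$ and to $-G$ in $T$. By (6), the subharmonic function $\omega=u_S+\widetilde G$ satisfies
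$$\omega(0)=0,\qquad \omega\le2|t|^{2m}\ \text{ in the disc},\qquad \omega\le0\ \text{ in }W.$$

Suppose $\omega\not\equiv0$ in $W$. Then $\omega<0$ there. Rotate $t$ so that $W=\{0<\arg t<\pi/m\}$. By (F3) in the variable $t^m$, we have $\omega\le-c\operatorname{Im}t^m$ in $W$ near $0$. The sub-mean inequality on $|t|=\delta$ now gives
$$0=\omega(0)\le2\delta^{2m}-\frac{c}{\pi m}\,\delta^m,$$
which is false for small $\delta$. Hence $\omega\equiv0$ in $W$.

*Step 4: conclusion.* In $S$ we obtain $u=u_S=-G$. In $T$ we obtain $u_S=G>u_T$. The identity
$$r_{n,S}=r_{n,T}+\chi\,(f_S-f_T)\,q_n$$
gives $u_S\le\max(u_T,v)$ almost everywhere. Hence $v=G$ in $T$. ∎

## 5. Proof of Theorem 1

A function $R$ holomorphic on $E$ has an expansion $\sum_{k\ge0}\alpha_k(w^k+w^{-k})$, where $\alpha_k$ is a fixed multiple of $c_k(R)$. Put $R^-(w)=\sum_{k\ge0}\alpha_kw^{-k}$. This function is holomorphic for $|w|\ge1$, and
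$$R=R^-(w)+R^-(1/w). \tag{7}$$
If $R$ is meromorphic in $D_F$, then (7) continues $R^-$ meromorphically to the $w$-sphere minus $F$. If $c_k(R)=0$ for $k<2n$, then $R^-=O(w^{-2n})$ at infinity.

### Conditions (A) and (C) in the linear case

Set
$$p_n=w^nP_n(z),\qquad q_n=w^nQ_n(z),\qquad B_n=w^n(Q_nf-P_n)^-.$$
Then $p_n,q_n$ are polynomials in $w$, and (7) gives
$$q_nf-p_n=B_n(w)+w^{2n}B_n(1/w)\quad\text{in }U\setminus F. \tag{8}$$
Here $\kappa=1/2$, so $H+G=\gamma+L$. By (3),
$$(|p_n|+|q_n|)e^{-n(H+G)}=2^{-n}(|P_n|+|Q_n|)e^{n(V^\lambda-G)}.$$
This function is continuous on the $z$-sphere, and its logarithm is subharmonic in $D_F$. So its maximum is attained on $F$. Scale $P_n,Q_n$ to make this maximum $1$. Then (A) and (C) hold.

### Conditions (A) and (C) in the nonlinear case

Here $H=0$ and $\gamma=G$ in $U$. The function $f_n^-$ is rational, with at most $n$ poles, all in $U$. Write $f_n^-=p_n^*/q_n$, where $\deg p_n^*\le n$ and $q_n$ is a real polynomial of degree exactly $n$ with all zeros in $U$. (Multiply both polynomials by a power of $w$ if necessary.) Set
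$$p_n=p_n^*+q_n\,f^-(1/w),\qquad B_n=q_n\,(f-f_n)^-.$$
By (7),
$$q_nf-p_n=B_n\quad\text{in }U\setminus F. \tag{9}$$
Scale so that $\max_F(|p_n^*|+|q_n|)=1$. The maximum principle gives $|p_n^*|+|q_n|\le e^{n\gamma}$ in $\mathbb C$. Since $f^-(1/w)$ is bounded and holomorphic in $U$, the quantities $|p_n|+|q_n|$ and $|p_n^*|+|q_n|$ are comparable there. So (A) and (C) hold.

### Condition (B) in both cases

The function $\chi B_n$ is holomorphic in $\mathbb C\setminus F$ and bounded near $F$, and $B_n=O(w^{-n})$ at infinity. Let $d=\deg\chi$ and $n\ge d$. Then
$$M_n=\sup_{\mathbb C\setminus F}|\chi B_n|\,e^{(n-d)\gamma}$$
is finite. By the maximum principle, $M_n$ equals the upper limit of the same expression as $w\to F$. Since $\chi$ has no zeros outside $\overline U$, (4) gives
$$|B_n(1/w)|\lesssim M_n\,e^{-n\gamma(w)}\quad\text{on compact subsets of }U. \tag{10}$$

By (A) and (4), near $F$ we have $|\chi(q_nf-p_n)|e^{n\gamma}\lesssim e^{2nG}$, and $G$ vanishes on $F$. Letting $w\to F$ in (8) or (9), and using (10), we obtain
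$$M_n\lesssim1+\beta^{2n}M_n,\qquad \beta=\max_F|w|<1.$$
Hence $M_n\lesssim1$. Since $-\gamma=H-G$, condition (B) follows from (8)–(10).

### Conclusion

Lemma 3 now gives (5). In the linear case $f-f_n=(q_nf-p_n)/q_n$, and the theorem follows.

In the nonlinear case, (7) gives
$$f-f_n=\frac{B_n(w)}{q_n(w)}+\frac{B_n(1/w)}{q_n(1/w)}. \tag{11}$$
The quotient $q_n(w)/(w^nq_n(1/w))$ is a Blaschke product, so its modulus is at most $1$ in $U$. By (9) and (10), on compact subsets of $U\setminus F$,
$$|q_n(f-f_n)-(q_nf-p_n)|\le|w|^n|B_n(1/w)|\lesssim|w|^ne^{n(H-G)}.$$
By (5), this error is exponentially smaller than $|q_nf-p_n|$ outside sets whose capacity tends to zero. So again $|f-f_n|^{1/n}\to e^{-2G}$ in capacity. ∎

**Remark.** The proof also gives the zero distribution and the convergence across $E$ noted in [1]. Since $F$ has zero area, it shows that $\frac1n\log|q_n|\to H+G$ in $L^1_{\rm loc}(U)$. Taking Laplacians, the normalized zero-counting measures of the denominators tend to $\nu_F$.

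Next, in both schemes, (11) and the bound $|q_n|\le e^{n(\gamma+2H)}$ hold in an annulus about $|w|=1$. By (F1), (F2) and the maximum principle, $|q_n|^{1/n}\to e^{\gamma+2H}$ in capacity there. Since $M_n\lesssim1$ and $\gamma+H=G>0$ on the circle, $f_n\to f$ in capacity near $E$.

## 6. Proof of Theorem 2

Define the kernel
$$\Lambda(w,s)=-\log|w-s|-\kappa\log|1-w\bar s|,$$
and let $\mathcal E$ be its energy. For symmetric admissible $K$, Lemma 2 says that $G_K=c_K-\int\Lambda(\cdot,s)\,d\nu_K(s)$. For two such sets, the symmetry of the kernel and $G_{K'}\ge0$ give
$$c_K-c_{K'}\le\int G_K\,d\nu_{K'}. \tag{12}$$
Both terms of $\Lambda$ are positive semidefinite on measures of total mass zero; the second equals $\kappa\sum_{j\ge1}\operatorname{Re}(w\bar s)^j/j$. Since $G_K=0$ on $K$, it follows that
$$c_K=\mathcal E(\nu_K)\le\mathcal E(\sigma)\quad\text{for every probability measure $\sigma$ on }K. \tag{13}$$

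Put $r_0=1/\rho(f)$. The hypothesis lets us choose $r\in(r_0,1)$ with
$$\frac{\kappa r^2}{1-r^2}\le\frac12. \tag{14}$$
Let $c^*$ be the supremum of $c_K$ over symmetric admissible $K\subset\{|w|<r\}$. The disc $|w|\le r_0$ is one such set.

We use the following construction twice. Let $X\subset U$ be a symmetric compact set with finitely many components. Suppose $f$ is meromorphic in the component $\Omega$ of $\widehat{\mathbb C}\setminus X$ that contains $E$. Let $X^\#$ be the complement of $\Omega$ with its isolated points deleted. Being algebraic, $f$ is meromorphic at the deleted points. Thus $X^\#$ is a nonempty finite union of nondegenerate continua, and it is symmetric and admissible. Its boundary lies in the nondegenerate components of $X$.

**Step 1: a limit set.** Take $K$ in the class defining $c^*$, and a small noncritical value $\varepsilon>0$ of $G_K$. The set $\{G_K\le\varepsilon\}$ is in the same class and is a finite union of disjoint closed Jordan domains. By (1), its constant is $c_K-\varepsilon$. By the monodromy theorem, we may delete its components that miss $\Sigma$, and this does not decrease $J$.

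So there is a sequence $K_n$ with $c_{K_n}\to c^*$, each having at most $|\Sigma|$ components. Pass to a subsequence along which the components converge in the Hausdorff metric, to continua or points $C_i$. Put $X=\bigcup C_i$. Every relatively compact subdomain of the corresponding $\Omega$ misses $K_n$ for large $n$. Hence $f$ is meromorphic in $\Omega$, and $Z=X^\#\subset\{|w|\le r\}$ is admissible. Its boundary lies in the nondegenerate $C_i$.

We use the classical Beurling–Milloux estimate [13, §4.5]. If $0\le h\le M$ is subharmonic in $|w-a|<\delta$ and has a zero on every circle about $a$ in that disc, then
$$h(w)\le\frac4\pi M\sqrt{|w-a|/\delta}.$$
Apply this to $G_{K_n}\le c_{K_n}+2\log2$, with a fixed small $\delta$, at points of the components that tend to nondegenerate $C_i$. It gives $G_{K_n}\le o(1)(c_{K_n}+2\log2)$ uniformly on $\partial Z$. By (12), $c_Z\ge c^*$.

**Step 2: radial projection.** Let $\Pi_t$ be the radial retraction onto $\{|w|\le t\}$, and put $X'=\Pi_{r_0}(Z)$. Take the original holomorphic branch of $f$ for $|w|>r_0$, and the branch from $D_Z$ on $\{|w|\le r_0\}\setminus X'$.

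These branches fit together. Indeed, if $|a|=r_0$ and $a\notin X'$, then a neighbourhood of the radial segment from $a$ to the unit circle misses $Z$, and the branches agree along it. Thus $F=(X')^\#$ is admissible and lies in $\{|w|\le r_0\}$.

For distinct $w,s$ with $|s|\le|w|\le r$, inequality (14) gives
$$-\frac{\partial\Lambda(w,s)}{\partial\log|w|}=\operatorname{Re}\frac1{1-s/w}-\kappa\operatorname{Re}\frac{w\bar s}{1-w\bar s}\ge\frac12-\frac{\kappa r^2}{1-r^2}\ge0.$$
As $t$ decreases from $r$ to $r_0$, each of $\Pi_tw,\Pi_ts$ moves only when its modulus is at least that of the other. Therefore $\Lambda(\Pi_{r_0}w,\Pi_{r_0}s)\ge\Lambda(w,s)$.

The measure $\nu_F$ is carried by $X'$, so it is the image under $\Pi_{r_0}$ of a probability measure $\sigma$ on $Z$. By (13),
$$c_F=\mathcal E(\nu_F)\ge\mathcal E(\sigma)\ge c_Z\ge c^*.$$
Since $\{|w|<r\}$ is a neighbourhood of $F$, Lemma 1 applies to $F$.

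**Step 3: global maximality and uniqueness.** Write $G=G_F$ and $\lambda=\lambda_F$. Let $K$ be any admissible set, and put $g=G_K^\lambda$. In $D_K$, define $b=G$ at points off $F$ where the continuations of $f$ to $D_K$ and $D_F$ have the same germ. Define $b=-G$ elsewhere in $D_K$. Then $b$ is continuous, $b=G$ near $E$, and $|\nabla b|=|\nabla G|$ almost everywhere.

Consider a point of $F\cap D_K$ with $k=2$. By Lemma 1(b), the two continuations cannot agree on both sides of $F$. So near this point $b$ is $\pm\operatorname{Im}\zeta$ or $-|\operatorname{Im}\zeta|$, and hence superharmonic. The finitely many other points of $F$ are removable, because $b$ is continuous. Therefore $-\Delta b\ge2\pi\lambda$ in $D_K$.

Test this inequality with $(g-\varepsilon)^+$ and let $\varepsilon\to0$. With integrals involving $b$ taken over $D_K$, we get $\langle b,g\rangle\ge\int g\,d\lambda=\|g\|^2$. Consequently
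$$J(F)-J(K)\ge\|G\|^2-\|g\|^2\ge\|b-g\|^2\ge0.$$
So $F$ maximizes $J$.

If $J(K)=J(F)$, then $b-g$ is constant in $D_K$. The constant equals $\int(G-g)\,d\lambda=\|G\|^2-\|g\|^2=0$. Hence $G=|b|=g$ in $D_K$. This gives $D_K\subset D_F$ and $\partial D_K\subset F$. Since $D_F$ is connected, $K=F$. ∎
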